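\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hr}{\widehat\rho}

\begin{document}

\title[Finite type points with squeezing function one]{An elementary proof
of the Joo--Kim theorem on the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joo and Kim showed that a finite type boundary point of a smoothly bounded
pseudoconvex domain in $\C^2$ is strictly pseudoconvex if the squeezing
function tends to $1$ there. We give a short, self-contained proof. It uses
no peak functions, no bumping, no estimates of invariant metrics, and no
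theorem on the equivalence of model domains.
\end{abstract}

\maketitle

\section{Introduction}

Write $\B^n(r)$ for the open ball of radius $r$ about the origin of $\C^n$,
and $\B^n:=\B^n(1)$. The \textit{squeezing function} of a bounded domain
$\Omega\subset\C^n$ assigns to $x\in\Omega$ the number
\begin{multline*}
s_\Omega(x):=\sup\{r \colon \B^n(r)\subset f(\Omega)
\text{ for some injective}\\
\text{holomorphic } f\colon\Omega\to\B^n \text{ with } f(x)=0\}.
\end{multline*}
This biholomorphic invariant originates in \cite{LSY, Yeung}. It tends to
$1$ at strictly pseudoconvex boundary points \cite{DGZ, DFW, KZ}, and
Forn{\ae}ss asked about the opposite implication.

\begin{question}\label{Q}
Must a boundary point of a smoothly bounded pseudoconvex domain be strictly
pseudoconvex if the squeezing function has limit $1$ at that point?
\end{question}

Zimmer \cite{Zim} treated convex domains, while Forn{\ae}ss and Wold
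\cite{FW} showed that $\mathcal C^2$ smoothness does not suffice. Our
subject is the following answer in dimension two.

\begin{thm}[Joo--Kim \cite{JK}]\label{main}
Suppose that $\Omega\subset\C^2$ is a smoothly bounded pseudoconvex domain
and that $p\in\partial\Omega$ has finite D'Angelo type \cite{DAN}. If
$s_\Omega(x)\to1$ as $\Omega\ni x\to p$, then $p$ is a strictly
pseudoconvex point.
\end{thm}

The proof in \cite{JK} has two parts: a scaling limit of $\Omega$ is shown
to be biholomorphic to the ball, and the type of $p$ is then read off from
this fact. The first part relies on the scaling theory of \cite{Joo}, and
the second on a theorem of Oeljeklaus \cite{Oel}. Nikolov \cite{Nik} and
Mahajan and Verma \cite{MV} extended the theorem to h-extendible points in
$\C^n$. For the first part they use local peak functions and the tautness
of bumped models, and for the second the work of Coupet and Pinchuk
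\cite{CP} on maps between models. Recently Qin \cite{Qin} answered
Question~\ref{Q} for $\mathcal C^{2,\beta}$ boundaries in all dimensions,
without finite type, by a longer argument that classifies a limiting
holomorphic semigroup and finds the growth exponent of the Bergman kernel.

This note keeps the two-part plan, in the form it takes in \cite{MV}, and
proves each part directly.
\begin{itemize}
\item The scaling sequence converges because of a gradient bound for the
single function $\log(|w|^2+|z|^{2m})$, which the dilations change only by
additive constants (Proposition~\ref{bounded}).
\item If the type exceeded $2$, the Bergman kernel on the normal
half-plane would produce three nonzero, mutually orthogonal vectors in
$\C^2$ (Section~\ref{proof}).
\end{itemize}
We quote only textbook facts: Montel's theorem, the maximum principle and
Liouville's theorem for plurisubharmonic functions, the transformation law
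of the Bergman kernel, and the formula for the kernel of the ball. As in
\cite{Nik, MV}, the hypothesis on $s_\Omega$ is needed along just one
sequence on the inner normal.

The devices themselves have a history. The gradient bound comes from the
reparametrization of Zalcman \cite{Zal} and Brody \cite{Bro}, which
Berteloot \cite{Ber1, Ber2} applied to Pinchuk's scaling in $\C^2$. He
allows arbitrary approach to the boundary, and so needs coordinates and
scales that vary with the point; here one fixed group of dilations is
enough. The homogeneity of the kernel of a model is familiar from
\cite{BSY}, and the final comparison of Taylor coefficients is Calabi's
diastasis argument \cite{Cal}.

\section{Construction of the model domain}\label{model}

Let $\Omega$ and $p$ be as in Theorem~\ref{main}. After an affine unitary
change of the coordinates $(w,z)$, we have $p=0$, and $\Omega$ has a smooth
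defining function $\rho=\re w+O(|w|^2+|z|^2)$ near $0$.

Consider the order of vanishing of $\rho(q(z),z)$ at $z=0$, where $q$ is a
holomorphic polynomial with $q(0)=0$. These orders are bounded, because $p$
has finite type. Choose $q$ for which the order takes its largest value
$m$. The competitor $q\equiv0$ shows that $m\ge2$, and this forces
$q'(0)=0$. Now take $(w-q(z),z)$ as new coordinates on $\C^2$. The domain
remains bounded, the normal points $(-t,0)$ are unchanged, and
\begin{equation}\label{normal}
\rho(w,z)=\re w+P(z)+O\big(|z|^{m+1}+|w||z|+|w|^2\big),
\end{equation}
where $P$ is a real homogeneous polynomial of degree $m$ in $z,\bar z$.
For $t>0$ put
\[
\alpha_t(w,z):=(t^{-1}w,\;t^{-1/m}z),\qquad
\hr:=\re w+P(z),\qquad \hO:=\{\hr<0\}.
\]
The set $\hO$ is connected, and each $\alpha_t$ maps it onto itself.

Give $w$ the weight $1$ and $z$ the weight $1/m$. By \eqref{normal}, all
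Taylor monomials of $\rho-\hr$ have weight greater than $1$. Taylor's
theorem therefore shows that
\[
\rho_t:=t^{-1}\rho\circ\alpha_t^{-1}\longrightarrow\hr\qquad(t\to0)
\]
in $\mathcal C^2$ on compact subsets of $\C^2$. Since $\rho_t$ defines
$\alpha_t(\Omega)$ on any given bounded set once $t$ is small, we obtain:
\begin{itemize}
\item[(A)] Each compact subset of $\hO$ lies in $\alpha_t(\Omega)$ for all
small $t$.
\item[(B)] If $t_j\to0$, $x_j\in\alpha_{t_j}(\Omega)$ and $x_j\to x$, then
$\hr(x)\le0$.
\end{itemize}

\begin{lem}\label{sub}
$\Delta P\ge0$ and $\Delta P\not\equiv0$.
\end{lem}

\begin{proof}
Fix $z$. For small $t$, the function $\rho_t$ vanishes at a point $(w_t,z)$
with $w_t\to-P(z)$. By pseudoconvexity, its Levi form at that point is
nonnegative on the vector $(-\partial_z\rho_t,\partial_w\rho_t)$. These
values tend to $\frac14P_{z\bar z}(z)$, so $\Delta P\ge0$.

If $P$ were harmonic, then $P=\re(cz^m)$ for some $c\in\C$. By
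\eqref{normal} we would have $\rho(-cz^m,z)=O(|z|^{m+1})$, against the
maximality of $m$.
\end{proof}

Thus $\hr$ is plurisubharmonic. Moreover, if $m=2$, then
$\rho_{z\bar z}(0)=P_{z\bar z}$ is a positive constant and $p$ is strictly
pseudoconvex. So our task is to prove that $m=2$.

\begin{lem}\label{liouville}
A holomorphic map $h=(a,b)\colon\C^2\to\C^2$ with $\hr\circ h\le0$ is
constant.
\end{lem}

\begin{proof}
The function $\re a+P(b)$ is plurisubharmonic and bounded above, hence
constant. Taking its Laplacian gives $(\Delta P)(b)\,\|db\|^2\equiv0$. Near
a point where $db\ne0$, the function $b$ is open, so the polynomial
$\Delta P$ would vanish on an open set, contrary to Lemma~\ref{sub}. Hence
$b$ is constant. Then so is $\re a$, and so is $a$.
\end{proof}

\section{Convergence of the scaling sequence and its inverse}\label{conv}

Take $t_j\downarrow0$ with $s_\Omega(-t_j,0)\to1$. There are injective
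holomorphic maps $f_j\colon\Omega\to\B^2$ and radii $r_j\to1$ such that
$f_j(-t_j,0)=0$ and $f_j(\Omega)$ contains the closure of $\B^2(r_j)$. Set
\[
\sigma_j:=f_j\circ\alpha_{t_j}^{-1}\colon\alpha_{t_j}(\Omega)\to\B^2,
\qquad
\psi_j:=\alpha_{t_j}\circ f_j^{-1}\colon\B^2(r_j)\to\alpha_{t_j}(\Omega).
\]
Then $\sigma_j(-1,0)=0$ and $\psi_j(0)=(-1,0)$. The maps $\sigma_j$ are
bounded by definition. The point is to control the maps $\psi_j$.

\begin{prop}\label{bounded}
On each compact subset of $\B^2$, the maps $\psi_j$ with $j$ large are
uniformly bounded.
\end{prop}

\begin{proof}
The function
\[
u(w,z):=\log\big(|w|^2+|z|^{2m}\big)
\]
is smooth on $\C^2\setminus\{0\}$, which contains $\Omega$. Its sublevel
sets are bounded, and
\begin{equation}\label{shift}
u\circ\alpha_t=u-2\log t.
\end{equation}
Put $u_j:=u\circ f_j^{-1}$ and
\[
L_j:=\max_{\|x\|\le r_j}\,(r_j-\|x\|)\,\|\nabla u_j(x)\|.
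\]
It suffices to show that $L:=\sup_jL_j$ is finite. Indeed, $u\circ\psi_j$
vanishes at $0$ and, by \eqref{shift}, has the same gradient as $u_j$.
Integration along a radius then gives
\[
u(\psi_j(x))\le L\log\frac{r_j}{r_j-\|x\|}\qquad(\|x\|<r_j).
\]

Suppose instead that $L_j\to\infty$ along a subsequence. Let $x_j$ be a
point where the maximum is attained, and define $\varepsilon_j,\tau_j>0$ by
\[
\varepsilon_j=\frac{r_j-\|x_j\|}{L_j}=\frac1{\|\nabla u_j(x_j)\|},
\qquad 2\log\tau_j=u_j(x_j).
\]
If $\|y\|<L_j/2$, then $x=x_j+\varepsilon_jy$ satisfies
$r_j-\|x\|\ge\frac12(r_j-\|x_j\|)$, and hence
$\|\nabla u_j(x)\|\le2/\varepsilon_j$. By \eqref{shift}, the maps
\[
h_j\colon\B^2(L_j/2)\to\alpha_{\tau_j}(\Omega),\qquad
h_j(y):=\alpha_{\tau_j}\circ f_j^{-1}(x_j+\varepsilon_jy),
\]
therefore satisfy
\[
u(h_j(0))=0,\qquad \|\nabla(u\circ h_j)(0)\|=1,\qquad
\|\nabla(u\circ h_j)\|\le2.
\]
In particular $u(h_j(y))\le2\|y\|$. By Montel's theorem, a subsequence of
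$\{h_j\}$ converges locally uniformly to a holomorphic map
$h\colon\C^2\to\C^2$. We have $u(h(0))=0$ and
$\|\nabla(u\circ h)(0)\|=1$, so $h$ is not constant.

Since $\Omega$ is bounded, so is $\{\tau_j\}$, and we may assume that
$\tau_j\to\tau\ge0$. If $\tau>0$, the sets $\alpha_{\tau_j}(\Omega)$ are
uniformly bounded, so $h$ is bounded and hence constant. If $\tau=0$, then
$\hr\circ h\le0$ by (B), and $h$ is constant by Lemma~\ref{liouville}. Both
cases are contradictory.
\end{proof}

\begin{prop}\label{biholo}
There is a biholomorphism $\sigma\colon\hO\to\B^2$ with $\sigma(-1,0)=0$.
\end{prop}

\begin{proof}
By (A), Proposition~\ref{bounded} and Montel's theorem, we may assume that
$\sigma_j\to\sigma$ on $\hO$ and $\psi_j\to\psi$ on $\B^2$, locally
uniformly. Clearly $\|\sigma\|^2\le1$, and $\hr\circ\psi\le0$ by (B). Both
left-hand sides are plurisubharmonic, and both inequalities are strict at
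one point, because $\sigma(-1,0)=0$ and $\psi(0)=(-1,0)$. By the maximum
principle, $\sigma(\hO)\subset\B^2$ and $\psi(\B^2)\subset\hO$. We can
therefore pass to the limit in $\sigma_j\circ\psi_j=\mathrm{id}$ and
$\psi_j\circ\sigma_j=\mathrm{id}$, which gives $\psi=\sigma^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $K$ be the Bergman kernel of $\hO$ on the diagonal. We compute it in
two ways on the half-plane $\{(w,0)\colon\re w<0\}$. The translation by
$(-i\im w,0)$, followed by $\alpha_t$ with $t=|\re w|$, is an automorphism
of $\hO$. It takes $(w,0)$ to $(-1,0)$ and has Jacobian $t^{-1-1/m}$.
Applying the transformation law to this automorphism and to $\sigma$, we
get
\begin{equation}\label{kernel}
\frac{K(-1,0)}{|\re w|^{2+2/m}}=K(w,0)
=\frac2{\pi^2}\,\frac{|\det d\sigma(w,0)|^2}{(1-\|\sigma(w,0)\|^2)^3}.
\end{equation}
Substitute $w=(\zeta-1)/(\zeta+1)$ with $|\zeta|<1$, so that
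$|\re w|=(1-|\zeta|^2)/|\zeta+1|^2$, and put
\[
\varphi(\zeta):=\sigma\Big(\frac{\zeta-1}{\zeta+1},0\Big),\qquad
\gamma:=\frac{2+2/m}3 .
\]
The holomorphic functions $\det d\sigma$ and $\zeta+1$ have no zeros.
Taking logarithms in \eqref{kernel} therefore shows that
\[
H(\zeta):=\log(1-\|\varphi(\zeta)\|^2)-\gamma\log(1-|\zeta|^2)
\]
is harmonic. Its Taylor series at $0$ thus has no monomial divisible by
$\zeta\bar\zeta$. On the other hand $\varphi(0)=0$, so every monomial in
that series is divisible by $\zeta\bar\zeta$. Hence $H\equiv0$, that is,
\begin{align*}
\|\varphi(\zeta)\|^2&=1-(1-|\zeta|^2)^\gamma\\
&=\gamma|\zeta|^2+\frac{\gamma(1-\gamma)}2|\zeta|^4
+\frac{\gamma(1-\gamma)(2-\gamma)}6|\zeta|^6+\cdots.
\end{align*}

Write $\varphi(\zeta)=\sum_{k\ge1}a_k\zeta^k$ with $a_k\in\C^2$. The
coefficient of $\zeta^k\bar\zeta^l$ on the left is
$\langle a_k,a_l\rangle$, so the vectors $a_k$ are mutually orthogonal. If
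$m>2$, then $0<\gamma<1$, and $a_1,a_2,a_3$ are all nonzero. This cannot
happen in $\C^2$. Hence $m=2$, and $p$ is strictly pseudoconvex by the
observation following Lemma~\ref{sub}. \hfill$\Box$

\section{A remark for higher dimensions}

The dimension was essential only in Section~\ref{model}. Let
$\Omega\subset\C\times\C^n$ be a bounded domain with a smooth defining
function $\rho$ near $0\in\partial\Omega$. Given integers
$m_1,\dots,m_n\ge2$, set
\[
\alpha_t(w,z):=(t^{-1}w,\;t^{-1/m_1}z_1,\dots,t^{-1/m_n}z_n).
\]
Assume that $t^{-1}\rho\circ\alpha_t^{-1}$ converges locally uniformly, as
$t\to0$, to a plurisubharmonic polynomial $\hr=\re w+P(z)$, and that
$\{\hr\le0\}$ contains no nonconstant entire curve. Expansions of this kind
are the starting point of \cite{Nik, MV} at h-extendible points.

If $s_\Omega(-t_j,0)\to1$ for some $t_j\downarrow0$, then
Sections~\ref{conv} and~\ref{proof} apply with
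\[
u=\log\Big(|w|^2+\sum_{k=1}^n|z_k|^{2m_k}\Big),\qquad
\gamma=\frac1{n+2}\Big(2+\sum_{k=1}^n\frac2{m_k}\Big).
\]
When $0<\gamma<1$, all Taylor coefficients of $1-(1-x)^\gamma$ of positive
degree are positive, which would give infinitely many nonzero orthogonal
vectors in $\C^{n+1}$. So $\gamma=1$, every $m_k$ equals $2$, and $P$ is
the quadratic part of $\rho(0,z)$. A null vector $v\ne0$ of its Levi form
would give $P(\zeta v)=\re(c\zeta^2)$ for some $c$, and thus the entire
curve $(-c\zeta^2,\zeta v)$ in $\{\hr=0\}$. Hence the origin is strictly
pseudoconvex in this setting as well.

\end{document}
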